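\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ecc}{\mathsf{e}}

\begin{document}

\title{SHARP ERROR LAWS AND OPTIMAL CONDITIONS FOR THE TWO-PARTICLE CALCULATION OF THE LARGEST LYAPUNOV EXPONENT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest Lyapunov exponent is often calculated from two orbits whose distance is reset to $\delta$ at intervals $\tau$. We prove that this method reports chaos in integrable systems even in exact arithmetic. On a family of periodic orbits it returns, asymptotically, $\sqrt{|g|\delta}$ instead of zero, where $g$ is an explicit average of the curvature of the orbit. Agreement between integrators therefore does not validate the result. With errors of size $\eps$ per interval, the worst-case error is asymptotic to $\sqrt{|g|\delta+r\eps/\delta}$, with $r$ explicit, and this determines the optimal distance. We then show that moving the second particle to the opposite side of the first at each renormalization removes the leading error at no cost. The guaranteed accuracy improves from $\eps^{1/4}$ to $\eps^{1/3}$ on invariant tori, and from $\eps^{1/2}$ to $\eps^{2/3}$ on orbits with a dominant direction. The spurious exponent is established for the Kepler problem, the pendulum, and KAM tori of weakly coupled pendula.
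\end{abstract}

\noindent PACS Nos.: 05.45.-a, 02.60.Cb, 05.45.Pq

\section{Introduction}\label{sec:intro}

Lyapunov exponents separate regular motion, in which neighboring orbits drift apart slowly, from chaotic motion, in which they diverge exponentially. For a system
\begin{equation}\label{eq:system}
\dot x=F(x),\qquad x\in\mathbb R^N,
\end{equation}
with flow $f^t$, the largest Lyapunov exponent (LLE) of the orbit of $x_0$ is
\begin{equation}\label{eq:LLE}
\lambda_{\max}=\lim_{t\to\infty}\frac1t\ln\|Df^t(x_0)\|.
\end{equation}
It can be obtained from the variational equations \cite{Contopoulos}, or from the two-particle method of Benettin \textit{et al.} \cite{Benettin}. The latter needs no derivatives, but it requires a distance $\delta$ and a renormalization time $\tau$, and it is known to produce false positive exponents.

Holman and Murray \cite{Holman} attributed these to the rescaling. Tancredi \textit{et al.} \cite{Tancredi} objected that rescaling does no harm in the variational method. They pointed to round-off at small $\delta$, and to the failure of the linear approximation at large $\delta$. From experiments on four systems, Dubeibe and Berm\'udez-Almanza \cite{Dubeibe} proposed three criteria: different integrators must agree, and the smallest $\delta$, and if necessary the smallest $\tau$, for which they do should be used. Mei and Huang \cite{Mei} later described a region of reliable parameters in terms of the machine precision and the truncation error. Current practice still relies on repeated trials, and the method is discouraged for nearly regular motion \cite{Wajer}. Rigorous error analyses are available for the linear equations \cite{Dieci,Noethen}, in which $\delta$ does not appear.

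Our purpose is to replace these rules by theorems and to improve the accuracy that the method can reach. Theorem~\ref{th:sqrt} gives the spurious exponent on regular orbits, with its exact constant in the periodic case. Theorems~\ref{th:torus} and~\ref{th:dom} show that a change of sign in the renormalization gives an order of accuracy that no choice of $\delta$ guarantees for the classical method. To our knowledge neither result has appeared before.

Several ingredients are classical: the square-root sensitivity of a Jordan block, the method of averaging \cite{BM}, the balance between truncation and round-off in a difference quotient, and the stability of a dominant direction \cite{Ruelle}. Simultaneous perturbations of both signs are used in central differences and in ensemble forecasting \cite{Toth}, at the price of a third orbit. The scheme studied here uses only two.

Section~\ref{sec:var} describes the orbits to be considered, and section~\ref{sec:two} the two versions of the method. The spurious exponent is derived in section~\ref{sec:false}. Section~\ref{sec:criteria} contains the improved bounds and the resulting criteria, and section~\ref{sec:concl} the conclusions.

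\section{Variational Method}\label{sec:var}

The variational method evaluates (\ref{eq:LLE}) by solving $\dot\phi=DF(f^t(x_0))\phi$ for $\phi=Df^t(x_0)$. Its exact result is our reference value. We assume that the orbit lies in a compact invariant set near which $F$ is $C^\infty$, and we consider two kinds of behavior of $\phi$.

\medskip\noindent\textit{Sheared tori.} Let $K:\mathbb T^k\to\mathbb R^N$ be a smooth embedding, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with $f^t(K(\theta))=K(\theta+\omega t)$. Put $V=DK$. We call the torus \emph{sheared} if $V$ can be completed to a smooth invertible matrix $B=(V,W)$ such that
\begin{equation}\label{eq:shear}
Df^t(K(\theta))\,B(\theta)=B(\theta+\omega t)\begin{pmatrix}\mathcal I&tS\\0&\mathcal I\end{pmatrix},
\end{equation}
where $\mathcal I$ is the identity and $S$ is a constant $k\times(N-k)$ matrix. Then $\lambda_{\max}=0$. We denote by $Y(\theta)$ the last $N-k$ rows of $B(\theta)^{-1}$.

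Condition (\ref{eq:shear}) holds whenever there are local coordinates $x=X(\theta,I)$ with $\dot\theta=\Omega(I)$ and $\dot I=0$: take $K=X(\cdot,0)$, $W=\partial_IX$ and $S=D\Omega(0)$. It also holds on KAM tori, as recalled in section~\ref{sec:false}.

\medskip\noindent\textit{Dominant directions.} A compact invariant set $\Lambda$ has a \emph{dominant direction} if there is a continuous invariant splitting $\mathbb R^N=E(x)\oplus E'(x)$ over $\Lambda$, with $\dim E=1$, and constants $C_0,c_0>0$ such that
\begin{equation}\label{eq:dom}
\|Df^t|_{E'(x)}\|\le C_0e^{-c_0t}\,\|Df^t|_{E(x)}\|\qquad(t\ge0).
\end{equation}
Every uniformly hyperbolic set with one unstable direction has this property.

\section{Two-particle Method}\label{sec:two}

Fix $\tau>0$ and write $f=f^\tau$ and $x_n=f^{n\tau}(x_0)$. At time $n\tau$ the shadow particle is placed at $x_n+s_n\delta u_n$, where $|u_n|=1$ and $s_n=\pm1$. The method calculates
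\begin{gather}
d_{n+1}=f(x_n+s_n\delta u_n)-f(x_n)+\eps\rho_n,\qquad
u_{n+1}=s_n\frac{d_{n+1}}{|d_{n+1}|},\label{eq:method}\\
\lambda_n=\frac1{n\tau}\sum_{i=1}^n\ln\frac{|d_i|}{\delta}.
\end{gather}
The \emph{classical} method has $s_n=1$, so that the shadow restarts at $x_n+\delta d_n/|d_n|$. The \emph{reflected} method has $s_n=(-1)^n$, so that it restarts at
\[
x_n-\delta\,d_n/|d_n|.
\]

The term $\eps\rho_n$ is what the integrator and the arithmetic add to the separation during one interval. We assume only that $|\rho_n|\le1$. The reference orbit is taken to be exact, because its accuracy is a separate question, shared with the variational method. Put $\eta=\eps/\delta$ and define the worst-case error
\[
\Err(\delta,\eps)=\sup_{(\rho_n)}\ \limsup_{n\to\infty}|\lambda_n-\lambda_{\max}|.
\]
Throughout, $\delta$ and $\eta$ are small. Constants may depend on the system, $\tau$, $x_0$ and $u_0$, but not on $\delta$, $\eps$, $n$ or the $\rho_n$.

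Let $v_0=u_0$ and $v_n=e^{n\tau\lambda_n}u_n$. Then $v_{n+1}=s_n|v_n|d_{n+1}/\delta$, and Taylor's formula gives
\begin{equation}\label{eq:v}
v_{n+1}=Df(x_n)v_n+s_n\delta\,\frac{D^2f(x_n)[v_n,v_n]}{2|v_n|}+s_n\eta|v_n|\rho_n+O(\delta^2|v_n|).
\end{equation}
The calculated exponent is the growth rate of $|v_n|$.

\section{Spurious estimates on regular orbits}\label{sec:false}

Let $x_0=K(\theta_0)$ lie on a sheared torus, and put $\alpha=\tau\omega$ and $\theta_n=\theta_0+n\alpha$. For a continuous function $\Psi$ on $\mathbb T^k$, the limit
\[
\langle\Psi\rangle=\lim_{L\to\infty}\frac1L\sum_{i=n}^{n+L-1}\Psi(\theta_i)
\]
exists uniformly in $n$ and does not depend on $n$. This is clear for trigonometric polynomials and follows in general by approximation. If $2\pi,\alpha_1,\dots,\alpha_k$ are rationally independent, it is the mean over the torus.

The curvature of the torus enters through $\kappa(\theta,q)=SY(\theta)D^2K(\theta)[q,q]$, for $q\in\mathbb R^k$. Define
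\begin{align}
G(q)&=\frac1{2\tau}\left\langle\frac{\kappa(\theta+\alpha,q)-\kappa(\theta,q)}{|V(\theta)q|}\right\rangle,\qquad G(0)=0,\label{eq:G}\\
R(q)&=\frac1\tau\Big\langle\|SY(\theta+\alpha)\|\,|V(\theta)q|\Big\rangle .\label{eq:R}
\end{align}
Both functions are even and positively homogeneous of degree one. Put
\[
\Gamma=\max_{|q|=1}|G(q)|,\qquad
\gamma=\max_{|m|=1}\min_{|q|=1}m\cdot G(q),\qquad
r=\max_{|q|=1}R(q).
\]
For a periodic orbit ($k=1$) we have $G(q)=g|q|$ with $g=G(1)$, so that $\Gamma=\gamma=|g|$.

\begin{theorem}\label{th:sqrt}
Apply the classical method on a sheared torus, with $SY(\theta_0)u_0\ne0$. As $h=\sqrt{\delta+\eta}\to0$, the following statements hold, the first two uniformly in the errors $\rho_n$.
\begin{itemize}
\item[(i)] $\limsup_n|\lambda_n|\le\sqrt{\Gamma\delta+r\eta}+o(h)$.
\item[(ii)] If $\gamma>0$ and $\gamma\delta\ge(1+\sigma)r\eta$ for a fixed $\sigma>0$, then
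\[
\liminf_n\lambda_n\ge\sqrt{\gamma\delta-r\eta}-o(h).
\]
\item[(iii)] If $\gamma>0$, there are errors $\rho_n$ for which
\[
\liminf_n\lambda_n\ge\sqrt{\gamma\delta+r_0\eta}-o(h).
\]
Here $r_0>0$ is a constant, and $r_0=r$ when $k=1$.
\end{itemize}
In particular, on a periodic orbit with $g\neq0$,
\begin{equation}\label{eq:law}
\Err(\delta,\eps)=(1+o(1))\sqrt{|g|\,\delta+r\,\eps/\delta}.
\end{equation}
If also $\eps=o(\delta^2)$, every limit point of $\lambda_n$ is $(1+o(1))\sqrt{|g|\delta}$, whatever the errors.
\end{theorem}

When $S\ne0$, the condition on $u_0$ excludes only a proper subspace. The mechanism is geometric. Renormalization moves the shadow along a chord, and so off the torus on which it was travelling. This changes its frequency, and the resulting phase difference obeys, for $k=1$, the averaged equation $\ddot q=\delta g|q|$. Because of the absolute value, this equation has exponentially growing solutions for either sign of $g$.

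\begin{proof}
\textit{Step 1: coordinates.} Write $v_n=V(\theta_n)q_n+W(\theta_n)p_n$, and put
\[
b(\theta,q)=\frac{Y(\theta+\alpha)\,D^2f(K(\theta))[V(\theta)q,V(\theta)q]}{2|V(\theta)q|},\qquad b(\theta,0)=0.
\]
The map $v\mapsto D^2f[v,v]/|v|$ is globally Lipschitz. Hence (\ref{eq:shear}) and (\ref{eq:v}) give, for any signs $s_n$,
\begin{align}
q_{n+1}&=q_n+\tau Sp_n+O((\delta+\eta)|v_n|),\label{eq:q}\\
p_{n+1}&=p_n+s_n\delta\,b(\theta_n,q_n)+s_n\eta|v_n|Y(\theta_{n+1})\rho_n+O(\delta|p_n|+\delta^2|v_n|).\label{eq:p}
\end{align}
Differentiate $f(K(\theta))=K(\theta+\alpha)$ twice in the direction $q$ and multiply by $SY(\theta+\alpha)$. Since $Y(\theta+\alpha)Df(K(\theta))=Y(\theta)$ by (\ref{eq:shear}), we get
\[
SY(\theta+\alpha)D^2f[Vq,Vq]=\kappa(\theta+\alpha,q)-\kappa(\theta,q).
\]
Thus $\langle Sb(\cdot,q)\rangle=\tau G(q)$.

\textit{Step 2: averaging.} It suffices to show that every sequence of runs with $h\to0$ has a subsequence along which the assertions hold. We may therefore assume that $\nu_h=\delta/h^2\to\nu\in[0,1]$. Put $y_n=p_n/h$ and $w_n=(q_n,y_n)$, with $|w|=|q|+|y|$. For fixed $h$ the ratio $|v_n|/|w_n|$ is bounded above and below, so $w_n$ and $v_n$ have the same growth rates. Since $|v_n|=|V(\theta_n)q_n|+O(h|y_n|)$, for $s_n=1$ we have
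\begin{equation}\label{eq:scaled}
\begin{split}
q_{n+1}-q_n&=h\tau Sy_n+O(h^2|w_n|),\\
y_{n+1}-y_n&=h\nu_h\,b(\theta_n,q_n)+h(1-\nu_h)|V(\theta_n)q_n|\,Y(\theta_{n+1})\rho_n+O(h^2|w_n|).
\end{split}
\end{equation}
In particular $|w_{n+1}-w_n|\le Ch|w_n|$, so $|w_n|$ changes by a bounded factor within $J=\lfloor1/(h\tau)\rfloor$ steps.

Choose any index $n$ in each run, and interpolate linearly the values $w_{n+j}/|w_n|$ at the slow times $T=jh\tau$, $j\ge0$. These curves are bounded and uniformly Lipschitz on bounded intervals. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to a curve $w(T)=(q(T),y(T))$ with $|w(0)|=1$. We call any such curve a \emph{limit curve}. For every continuous $\Psi(\theta,q)$,
\[
h\tau\sum_{T_1\le jh\tau<T_2}\Psi\Big(\theta_{n+j},\frac{q_{n+j}}{|w_n|}\Big)\longrightarrow\int_{T_1}^{T_2}\langle\Psi(\cdot,q(T))\rangle\,dT .
\]
Indeed, $[T_1,T_2]$ can be divided into fixed intervals on which $q$ is as nearly constant as we wish. Each contains a number of steps tending to infinity, and the averages converge uniformly in their starting index.

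Apply this to $\Psi=b$ and to $\Psi=\|SY(\theta+\alpha)\||V(\theta)q|$, and sum (\ref{eq:scaled}). We find that every limit curve satisfies, almost everywhere,
\begin{equation}\label{eq:limit}
q'=Sy,\qquad |y'|\le C|q|,\qquad |q''-\nu G(q)|\le(1-\nu)R(q).
\end{equation}

\textit{Step 3: proof of (i).} Let $a'>a>\sqrt{\nu\Gamma+(1-\nu)r}$, and consider the norm $\|w\|_*=a|q|+|Sy|+c|y|$. If $c>0$ is small, (\ref{eq:limit}) gives
\[
\Big|\frac{d}{dT}\|w\|_*\Big|\le a|Sy|+a^2|q|\le a\|w\|_*.
\]
So $\|w(1)\|_*/\|w(0)\|_*\in[e^{-a},e^a]$ on every limit curve. For small $h$ it follows that $\|w_{n+J}\|_*/\|w_n\|_*\in[e^{-a'},e^{a'}]$ for all $n$, since a sequence of exceptions would yield a limit curve violating this bound. Hence $\limsup_n|\lambda_n|\le a'/(J\tau)=(a'+o(1))h$, which proves (i).

\textit{Step 4: convexity.} Let $m$ be a unit vector with $m\cdot G(q)\ge\gamma|q|$. In case (ii), every limit curve satisfies
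\begin{equation}\label{eq:convex}
m\cdot q''\ge A^2|q|,\qquad A>0,
\end{equation}
with $A^2=\nu\gamma-(1-\nu)r$. This number is positive because $\gamma,r>0$ and $\nu\gamma\ge(1+\sigma)(1-\nu)r$.

In case (iii), let $\rho_n$ be the unit vector along $(SY(\theta_{n+1}))^{\top}m$. It is well defined, since $m\cdot G\not\equiv0$ implies $m^\top S\ne0$, and $Y$ has full row rank. Step 2 now gives $m\cdot q''=\nu\,m\cdot G(q)+(1-\nu)R_0(q)$, where $R_0$ is (\ref{eq:R}) with $|m^\top SY|$ in place of $\|SY\|$. So (\ref{eq:convex}) holds with $A^2=\nu\gamma+(1-\nu)r_0$, where $r_0=\min_{|q|=1}R_0(q)>0$. For $k=1$ we have $r_0=r$.

It remains to deduce from (\ref{eq:convex}) that $\liminf_n\lambda_n\ge(A-o(1))h$.

\textit{Step 5: an invariant cone.} Fix $0<a'<a<A$, and put $\psi(w)=m\cdot Sy+a\,m\cdot q$ and $c_1=A^2-a^2$. On a limit curve,
\[
\psi'-a\psi=m\cdot q''-a^2m\cdot q\ge c_1|q|.
\]
Also $|q''|\le C|q|$, and integration by parts gives
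\[
q(1)=\int_0^1\big[T^2(1-T)\,q''-(2-6T)\,q\big]\,dT.
\]
With $Z=\int_0^1|q|\,dT$, these facts and $|y'|\le C|q|$ imply
\[
\psi(w(1))\ge e^a\psi(w(0))+c_1Z,\qquad |w(1)|\le|w(0)|+C_1Z.
\]
Let $0<c\le c_1e^{-a}/C_1$. If $\psi(w(0))\ge c|w(0)|$, it follows that
\[
\psi(w(1))\ge e^a\max\{\psi(w(0)),\,c|w(1)|\}.
\]
As in Step 3, we conclude that for small $h$ and every $n$,
\begin{equation}\label{eq:cone}
\psi(w_n)\ge c|w_n|\quad\Longrightarrow\quad\psi(w_{n+J})\ge\max\{e^{a'}\psi(w_n),\,c|w_{n+J}|\}.
\end{equation}

\textit{Step 6: entry into the cone.} Pass to a subsequence along which the curves starting at $n=0$ converge. Since $w_0=(q_0,p_0/h)$ and $Sp_0\ne0$, the limit has $q(0)=0$ and $q'(0)\ne0$. The function $\varphi=m\cdot q$ satisfies $\varphi(0)=0$ and $\varphi''\ge A^2|q|\ge A^2|\varphi|$.

Suppose that $\varphi'\le0$ for all $T\ge0$. Then $|\varphi|$ is nondecreasing and $A^2\int_0^\infty|\varphi|\le|\varphi'(0)|$. Hence $\varphi\equiv0$, and so $q\equiv0$, a contradiction. By convexity, therefore, $\varphi'$ and $\varphi$ are both eventually positive, and $\psi(w(T_0))>0$ for some $T_0$.

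Choose $c$ so small that $\psi(w(T_0))>c|w(T_0)|$. For small $h$ each run then satisfies the hypothesis of (\ref{eq:cone}) at some index. Iterating (\ref{eq:cone}) gives $\liminf_n\lambda_n\ge a'/(J\tau)\ge a'h$. Since $a'<A$ is arbitrary, (ii) and (iii) follow.
\end{proof}

We now verify that $\gamma>0$ in standard systems. In the integrable case, regard $\Omega$ as a function of $x$. Then $SY=D\Omega$, and differentiating $\Omega(K(\theta))=\omega$ twice gives $\kappa=-D^2\Omega[Vq,Vq]$.

Suppose that $k=1$ and that $\Omega$ is a function of the Hamiltonian $H$ alone, with $\Omega'\ne0$. Then $V=F/\omega$ and $\kappa(\theta,1)=-\Omega'P/\omega^2$, where $P=D^2H[F,F]$. Assume that $\alpha/2\pi$ is irrational and that $P$ and $|F|$ are even in $\theta$. Writing $\Delta P=P(\theta+\alpha)-P(\theta)$, and using the substitution $\theta\mapsto-\theta-\alpha$, we obtain
\begin{equation}\label{eq:g}
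g=-\frac{\Omega'}{2\tau\omega}\Big\langle\frac{\Delta P}{|F|}\Big\rangle
=\frac{\Omega'}{4\tau\omega}\Big\langle\Delta P\;\Delta\frac1{|F|}\Big\rangle .
\end{equation}
Hence $g\neq0$ if $P$ and $|F|$ are strictly monotone functions of one nonconstant even quantity.

\medskip\noindent\textit{Pendulum.} Let $H=\dot z^2/2-\cos z\in(-1,1)$, so that $\Omega'<0$. Measure $\theta$ from a turning point and put $\zeta=\cos z\in[-H,1]$. Then
\[
P=1+2H\zeta+\zeta^2,\qquad |F|^2=2H+2\zeta+1-\zeta^2 .
\]
Both increase strictly with $\zeta$. Thus $g>0$ on every libration, for every $\tau$ incommensurable with the period.

\medskip\noindent\textit{Kepler problem.} Use Cartesian positions and velocities, in units in which the gravitational parameter and the semi-major axis equal one. All nearby orbits are periodic, with $\Omega=(-2H)^{3/2}$. Hence $k=1$, $\omega=1$ and $\Omega'=-3$, and $\theta$ is the mean anomaly. Let $\ecc$ be the eccentricity and $\zeta$ the inverse distance to the center. The squared speed is $2\zeta-1$, and its radial part is $2\zeta-1-(1-\ecc^2)\zeta^2$. It follows that
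\[
P=2\zeta^3-3\zeta^4+3(1-\ecc^2)\zeta^5,\qquad |F|^2=2\zeta-1+\zeta^4 .
\]
Since $dP/d\zeta=3\zeta^2[2-4\zeta+5(1-\ecc^2)\zeta^2]$, both increase strictly with $\zeta$ when $\ecc^2\le3/5$. So $g>0$ for $0<\ecc\le\sqrt{3/5}$ and irrational $\tau/2\pi$.

For small $\ecc$ we have $\zeta=1+\ecc\cos\theta+O(\ecc^2)$. At $\ecc=0$ and $\zeta=1$, the derivatives of $P$ and $1/|F|$ with respect to $\zeta$ are $9$ and $-3/2^{3/2}$, and $|\nabla H|=|F|=\sqrt2$. Equations (\ref{eq:g}) and (\ref{eq:R}) then give
\begin{equation}\label{eq:kepler}
g=\frac{81\,\ecc^2\sin^2(\tau/2)}{4\sqrt2\,\tau}+O(\ecc^3),\qquad r=\frac6\tau+O(\ecc).
\end{equation}
To leading order in $\delta$ and then in $\ecc$, an exactly integrated ellipse is thus assigned the exponent $3.78\,\ecc\,|\sin(\tau/2)|\sqrt{\delta/\tau}$.

\medskip\noindent\textit{Coupled pendula.} Take first $k$ uncoupled librating pendula, with $2\pi,\alpha_1,\dots,\alpha_k$ rationally independent. Then $|Vq|^2=\sum_jq_j^2|F_j|^2/\omega_j^2$. Let $\Phi_j(\theta_j)$ be the mean of $1/|Vq|$ over the other angles. The calculation leading to (\ref{eq:g}) gives
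\[
G_j(q)=\frac{\Omega_j'\,q_j^2}{4\tau\omega_j^2}\,\langle\Delta P_j\,\Delta\Phi_j\rangle .
\]
If $q_j\ne0$, then $\Phi_j$ decreases strictly with $\cos z_j$, and so $G_j(q)>0$. Taking $m$ along $(1,\dots,1)$ shows that $\gamma>0$.

Now let $\omega$ be Diophantine, and add any analytic coupling $\mu H_1$. We use Kolmogorov's theorem \cite{Kolmogorov}, which applies because $S$ is invertible. For small $\mu$ it provides analytic canonical coordinates, tending to the action-angle coordinates as $\mu\to0$, in which
\[
H=\mathrm{const}+\omega\cdot I+\tfrac12I\cdot Q(\theta)I+O(|I|^3),\qquad Q\to S.
\]
Let $\bar Q$ be the mean of $Q$, and let $U$ be the zero-mean solution of $\omega\cdot\nabla U=Q-\bar Q$. Replacing $\theta$ by $\theta-U(\theta)I$ gives $\dot\theta=\omega+\bar QI+O(|I|^2)$ and $\dot I=O(|I|^2)$. The perturbed torus is therefore sheared, and its function (\ref{eq:G}) converges uniformly on $|q|=1$ to the unperturbed one. Hence $\gamma>0$ for small $\mu$, and the spurious exponent of order $\sqrt\delta$ persists.

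\section{Criteria for an optimal determination of the largest Lyapunov exponent}\label{sec:criteria}

The term of (\ref{eq:v}) responsible for the spurious exponent carries the factor $s_n$. We show that alternating the sign cancels it, for both kinds of orbit.

\begin{theorem}\label{th:torus}
On a sheared torus, suppose that for some $c>0$
\begin{equation}\label{eq:dioph}
|1+e^{i\tau j\cdot\omega}|\ge c\,(1+|j|)^{-k-1}\qquad(j\in\mathbb Z^k).
\end{equation}
For each $\omega$ this holds for almost every $\tau$. Then, for every $u_0$, the reflected method satisfies
\[
\Err(\delta,\eps)\le C\sqrt{\delta^2+\eps/\delta}.
\]
\end{theorem}

\begin{proof}
For $0<\vartheta\le1$, the set of $\tau\in[0,L]$ with $|1+e^{i\tau j\cdot\omega}|<\vartheta$ has measure at most $CL\vartheta$, uniformly in $j$. (It is empty if $L|j\cdot\omega|<2\pi/3$.) Summing over $j$ and letting $c\to0$ proves the claim about $\tau$.

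The function $b$ is smooth for $q\ne0$. Its Fourier coefficients $b_j(q)$ and their gradients therefore decay faster than any power of $|j|$, uniformly on $|q|=1$. By (\ref{eq:dioph}), the function
\[
\chi(\theta,q)=\sum_{j}\frac{b_j(q)\,e^{ij\cdot\theta}}{1+e^{ij\cdot\alpha}}
\]
is positively homogeneous of degree one and Lipschitz in $q$, uniformly in $\theta$. It satisfies $\chi(\theta+\alpha,q)+\chi(\theta,q)=b(\theta,q)$. Put
\[
h_1=\sqrt{\delta^2+\eta},\qquad \tilde p_n=p_n+(-1)^n\delta\,\chi(\theta_n,q_n),\qquad M_n=h_1|q_n|+|\tilde p_n|.
\]
Since $\delta\le h_1$, we have $|p_n|\le CM_n$, $h_1|v_n|\le CM_n$ and $M_n\le C|v_n|$. Since $\delta+\eta\le2h_1$, equation (\ref{eq:q}) gives $|q_{n+1}-q_n|\le CM_n$. By (\ref{eq:p}),
\[
\tilde p_{n+1}-\tilde p_n=(-1)^n\delta\big[\chi(\theta_{n+1},q_n)-\chi(\theta_{n+1},q_{n+1})\big]+O(\delta|p_n|+h_1^2|v_n|),
\]
which is $O(h_1M_n)$. Thus $|M_{n+1}-M_n|\le Ch_1M_n$. The growth rates of $M_n$, and hence those of $v_n$, are $O(h_1)$.
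\end{proof}

Next let $\Lambda$ have a dominant direction. For a unit vector $\ell\in E(x)$, define $\beta(x,\ell)$ by requiring that the component of $\frac12D^2f(x)[\ell,\ell]$ in $E(f(x))$, taken along $E'(f(x))$, be $\beta(x,\ell)\,Df(x)\ell$. This is a continuous function. Given $u_0\notin E'(x_0)$, let $\ell_0$ be the unit vector along the $E$-component of $u_0$. Define unit vectors $\ell_n$ by $Df(x_n)\ell_n=a_n\ell_{n+1}$ with $a_n>0$.

\begin{theorem}\label{th:dom}
If $x_0\in\Lambda$ and $u_0\notin E'(x_0)$, then for any signs and errors
\begin{equation}\label{eq:expansion}
\lambda_n=\frac{\ln\|Df^{n\tau}(x_0)\|}{n\tau}+\frac{\delta}{n\tau}\sum_{i=0}^{n-1}s_i\,\beta(x_i,\ell_i)+O\Big(\delta^2+\eta+\frac1n\Big).
\end{equation}
Consequently, the classical method has $\Err\le C(\delta+\eps/\delta)$ whenever $\lambda_{\max}$ exists. Given an invariant probability measure on $\Lambda$, the reflected method has
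\[
\Err(\delta,\eps)\le C(\delta^2+\eps/\delta)
\]
for every $\tau$ outside a countable set and almost every $x_0$.
\end{theorem}

\begin{proof}
Write $v_n=\xi_n(\ell_n+z_n)$ with $z_n\in E'(x_n)$, so that $\xi_0>0$. As long as $|z_n|\le C_0|z_0|+1$, projecting (\ref{eq:v}) onto $E$ and $E'$ gives
\begin{align*}
\xi_{n+1}&=a_n\xi_n\big[1+s_n\delta\,\beta(x_n,\ell_n)+O(\delta|z_n|+\delta^2+\eta)\big]>0,\\
z_{n+1}&=a_n^{-1}Df(x_n)z_n+O(\delta+\eta).
\end{align*}
The last error term lies in $E'(x_{n+1})$. By (\ref{eq:dom}) and variation of constants,
\[
|z_n|\le C_0e^{-c_0n\tau}|z_0|+C(\delta+\eta).
\]
For small $\delta+\eta$ the assumed bound therefore holds for all $n$, by induction. Now take logarithms in the first relation and sum. Since $\ln|v_n|=\ln\xi_n+O(1)$ and $\sum_{i<n}\ln a_i=\ln\|Df^{n\tau}(x_0)\|+O(1)$, we obtain (\ref{eq:expansion}).

The flow lifts to the compact space of pairs $(x,\ell)$. The measure lifts to an invariant one by giving equal weights to $\pm\ell$. Birkhoff's theorem shows that $\lambda_{\max}$ exists almost everywhere. Applied to the product with the flip $s\mapsto-s$, it also shows that $n^{-1}\sum_{i<n}(-1)^i\beta(x_i,\ell_i)$ converges almost everywhere to a bounded function $\beta^*$, which changes sign under the time-$\tau$ map.

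Suppose $\beta^*\ne0$ in $L^2$. Its spectral measure for the unitary group of the lifted flow is then carried by the odd multiples of $\pi/\tau$, so one of these is an eigenfrequency. There are only countably many eigenfrequencies, because $L^2$ is separable. Hence $\beta^*=0$ for all but countably many $\tau$, and the second term of (\ref{eq:expansion}) tends to zero.
\end{proof}

These orders cannot be improved within this class of orbits. For $\dot x=x+x^2$ at $x_0=0$, we have $\lambda_{\max}=1$ and $f(x)=e^\tau x/(1-(e^\tau-1)x)$. With $u_0=1$ and $\rho_n=1$, the classical method gives $\lambda_n\ge1+c(\delta+\eta)$ for some $c>0$. For $\dot x=x+x^3$, we have $f(x)=e^\tau x/\sqrt{1-(e^{2\tau}-1)x^2}$. With $\rho_n=s_nu_n$ we get $\lambda_n\ge1+c(\delta^2+\eta)$ for \emph{every} choice of signs.

On tori with $\gamma>0$, Theorem~\ref{th:sqrt} shows that the classical worst-case error is of exact order $\sqrt{\delta+\eta}$. Minimizing each expression over $\delta$ gives table~\ref{tab}.

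\begin{table}[ht]
\centering
\caption{Orders of the worst-case error at fixed $\tau$. The first three rows are sharp, and the last is an upper bound.}\label{tab}
\medskip
\begin{tabular}{llccc}
\hline
Method & Orbit & Error & Choice of $\delta$ & Accuracy\\
\hline
Classical & dominant direction & $\delta+\eps/\delta$ & $\eps^{1/2}$ & $\eps^{1/2}$\\
Classical & sheared torus & $(\delta+\eps/\delta)^{1/2}$ & $\eps^{1/2}$ & $\eps^{1/4}$\\
Reflected & dominant direction & $\delta^2+\eps/\delta$ & $\eps^{1/3}$ & $\eps^{2/3}$\\
Reflected & sheared torus & $(\delta^2+\eps/\delta)^{1/2}$ & $\eps^{1/3}$ & $\eps^{1/3}$\\
\hline
\end{tabular}
\end{table}

On a periodic orbit with $g\neq0$, equation (\ref{eq:law}) also gives the constants. The asymptotically optimal distance for the classical method, and the error at that distance, are
\begin{equation}\label{eq:opt}
\delta_*=\sqrt{r\eps/|g|},\qquad \Err_*=(4|g|\,r\,\eps)^{1/4}.
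\end{equation}
For the Kepler problem, to leading order in $\ecc$, equation (\ref{eq:kepler}) yields
\[
\delta_*\approx\frac{0.65\sqrt\eps}{\ecc\,|\sin(\tau/2)|},\qquad
\Err_*\approx4.3\Big(\frac{\ecc\,|\sin(\tau/2)|}{\tau}\Big)^{1/2}\eps^{1/4}.
\]
The last coefficient is largest for small $\tau$. In this example, therefore, a short renormalization time is the least favorable choice.

These results lead to three criteria for the orbits considered here:
\begin{itemize}
\item Use the reflected method, with $\delta$ of order $\eps^{1/3}$ and $\tau$ drawn at random from a fixed interval, which avoids the exceptional values with probability one. The same choice serves for both kinds of orbit.
\item If the classical method is used, take $\delta$ of order $\eps^{1/2}$. A calculated exponent of order $\eps^{1/4}$ is then no evidence of chaos.
\item Test a small exponent by changing $\delta$ rather than the integrator. For $\sqrt\eps\ll\delta\ll1$, all integrators with error at most $\eps$ agree on the false value $\sqrt{|g|\delta}$ of a periodic orbit. Replacing $\delta$ by $4\delta$ doubles that value, whereas it changes the estimate for a dominant direction by only $O(\delta)$.
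\end{itemize}

\section{Conclusions}\label{sec:concl}

We have proved that the classical two-particle method assigns a positive exponent of order $\sqrt\delta$ to regular orbits of standard Hamiltonian systems, and that the comparison of integrators proposed in Ref.~\cite{Dubeibe} cannot detect it. The result reconciles the two earlier explanations \cite{Holman,Tancredi}. Rescaling does create a false exponent, but it does so through a curvature term that is absent from the variational equations. Round-off can dominate only below the distance $\delta_*$ of (\ref{eq:opt}). Reflecting the shadow particle removes the curvature term and raises the order of accuracy with no additional integration.

The theorems are asymptotic at fixed $\tau$, and they treat the reference orbit as exact and the remaining errors in the worst case. They do not cover chaotic sets without a dominant direction, so we make no claim about the four attractors of Ref.~\cite{Dubeibe}. Whether the order $\eps^{1/3}$ is sharp for the reflected method on tori remains open.

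\end{document}
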